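\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spanned}{span}

\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}

\title{A short proof of the FFLV-type basis theorem for type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Makhlin's theorem on monomial bases in the finite-dimensional irreducible $\mathfrak{so}_{2n+1}$-modules. A generic linear combination of short root vectors is conjugate to a multiple of a coroot, so it satisfies a polynomial equation of known degree. A single coefficient of this equation, or of its $\mathfrak{gl}$ counterpart, straightens any monomial that violates a Dyck path inequality. All highest weights are treated at once, without fundamental modules, tensor products or Minkowski decompositions.
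\end{abstract}

\maketitle

\section*{Introduction}

Feigin, Fourier and Littelmann showed in~\cite{FFL1} and~\cite{FFL2} that every finite-dimensional irreducible module of type $A$ or $C$ has a basis given by the monomials in negative root vectors whose exponents have bounded sums along Dyck paths. These are the FFLV bases. In type $B$ certain modules were treated by Backhaus and Kus~\cite{BK}, and a different construction, valid for every highest weight, was found by Makhlin~\cite{Ma}. There the short roots enter the sums with coefficient $\frac12$ and the short root vectors must be multiplied in a prescribed order, while the long root vectors may be placed anywhere. Our purpose is to give a short proof of this theorem in its full generality.

The proof in~\cite{Ma} is an induction on the highest weight. Its base is a computation in exterior powers of the vector representation, with four possibilities, one of which splits into nine cases. The spin module is treated separately. Its step combines a Minkowski decomposition with an argument in a tensor product. Later Makedonskyi and Makhlin~\cite{MM} used essential signatures to obtain bases for a family of polytopes that includes Makhlin's. By their account the fundamental weights are again the hardest part. Recently Fourier~\cite{Fo} identified Makhlin's polytopes with string polytopes of Demazure modules; that paper quotes the basis theorem from~\cite{Ma}.

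We prove directly that the monomials span. The idea is to use all $2n$ short root vectors, the raising ones included. Every long root vector is a commutator of two of them, and Makhlin's weighted degree becomes half the length of a word. A generic linear combination of short root vectors has few eigenvalues, so a high power of it vanishes in the associated graded module. Hence the sum of all rearrangements of a sufficiently long word vanishes too. When the words in this sum are sorted, every term appears with a plus sign, and the leading term is found by comparing row and column sums.

Several ingredients are borrowed. The plan of straightening along Dyck paths is that of~\cite{FFL1} and~\cite{FFL2}. For paths that avoid the short roots, our relations and the comparison of row and column sums are a condensed form of the argument in~\cite[Section 2]{FFL1}. The weighted filtration comes from~\cite{Ma}, where it is attributed to Feigin. The count in Section~\ref{gtsec} is a variant of one half of the count in~\cite{Ma}, which follows the transfer maps of~\cite{St} and~\cite{ABS}. The short root vectors are well known as the parafermion generators of $\mathfrak{so}_{2n+1}$ (see~\cite{SV}), and our sorting rule is a form of Wick's theorem~\cite{W}. What appears to be new is the direct straightening along paths that end at a short root. Apart from textbook facts, the only result used without proof is the classical branching rule for orthogonal Lie algebras.

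\section{Definitions and the main theorem}\label{defsec}

Let $\mathfrak g=\mathfrak{so}_{2n+1}(\mathbb C)=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$. In the standard basis $\beta_1,\ldots,\beta_n$ of $\mathfrak h^*$ the positive roots are the $\beta_i$ and the $\beta_i\pm\beta_j$ with $i<j$. Put $\ol j=2n+1-j$, and $\beta_{\ol i}=-\beta_i$ for $1\le i\le n$. Throughout, $\la=\sum\la_i\beta_i$ is a dominant integral weight, so $\la_1\ge\ldots\ge\la_n\ge0$ and the $\la_i$ lie all in $\mathbb Z$ or all in $\frac12+\mathbb Z$. The corresponding irreducible module is $L_\la$, with highest weight vector $v_0$.

A {\it position} is a pair of integers $(i,j)$ with $1\le i<j\le\ol i$. It is {\it short} if $j=\ol i$ and {\it long} otherwise. Positions label the positive roots: $\alpha_{i,j}=\beta_i-\beta_j$ for long $(i,j)$, and $\alpha_{i,\ol i}=\beta_i$. Let $f_{i,j}\in\mathfrak n^-$ be a nonzero vector of weight $-\alpha_{i,j}$. A {\it triangle} is a family $T=(T_{i,j})$ of nonnegative integers indexed by the positions. We regard $i$ as the row and $j$ as the column, so that each row ends at its short position. For $n=3$ the picture is
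$$
\begin{matrix}
T_{1,2}&T_{1,3}&T_{1,4}&T_{1,5}&T_{1,6}\\
&T_{2,3}&T_{2,4}&T_{2,5}&\\
&&T_{3,4}&&
\end{matrix}
$$

A {\it path} is a sequence $d$ of positions that starts at some $(p,p+1)$ and in which every step increases one of the two coordinates by $1$. Only its last position can be short. It is a {\it Dyck path of the first kind} if it ends at some $(q-1,q)$ with $q\le n$, and then we put $M(\la,d)=\la_p-\la_q$. It is a {\it Dyck path of the second kind} if it ends at a short position, and then we put $M(\la,d)=\la_p$. Let
$$
S(T,d)=\sum_{(i,j)\in d\text{ long}}T_{i,j}+\frac12\sum_{(i,j)\in d\text{ short}}T_{i,j},
$$
and let $\Pi_\la$ be the set of triangles $T$ with $S(T,d)\le M(\la,d)$ for all Dyck paths $d$ of both kinds.

A monomial in the $f_{i,j}$ has {\it exponent} $T$ if each $f_{i,j}$ occurs in it exactly $T_{i,j}$ times. It is {\it arranged} if the indices $i$ of its factors $f_{i,\ol i}$ weakly increase from left to right. No condition is imposed on the other factors.

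\begin{theorem}[{Makhlin, \cite[Theorem 1.1]{Ma}}]\label{main}
For each $T\in\Pi_\la$ let $M_T\in\mathcal U(\mathfrak n^-)$ be any arranged monomial with exponent $T$. Then the vectors $M_Tv_0$, $T\in\Pi_\la$, form a basis of $L_\la$.
\end{theorem}

\section{Comparison with Gelfand--Tsetlin patterns}\label{gtsec}

We first check that there are not too many monomials. Recall the branching rule (\cite{GT}, see also~\cite{Mo}). The irreducible $\mathfrak{so}_N$-module with highest weight $\mu$ restricts to $\mathfrak{so}_{N-1}$ without multiplicities. The highest weights $\nu$ that occur are those with all $\nu_i\in\mu_1+\mathbb Z$ and
\begin{align*}
&\mu_1\ge\nu_1\ge\mu_2\ge\ldots\ge\nu_{k-1}\ge\mu_k\ge|\nu_k|&&\text{if }N=2k+1,\\
&\mu_1\ge\nu_1\ge\mu_2\ge\ldots\ge\nu_{k-1}\ge|\mu_k|&&\text{if }N=2k.
\end{align*}
Restrict $L_\la$ step by step down to $\mathfrak{so}_2$, and write $(R_{1,1+t},R_{2,2+t},\ldots)$ for the highest weight of $\mathfrak{so}_{2n+1-t}$. We see that $\dim L_\la$ is the number of {\it Gelfand--Tsetlin patterns}, that is, of arrays $R_{i,j}\in\la_1+\mathbb Z$, $1\le i\le j\le\ol i$, such that
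\begin{enumerate}[label=(\roman*)]
\item $R_{i,i}=\la_i$ for $1\le i\le n$;
\item $R_{i,j}$ is weakly decreasing in each index;
\item $R_{i,\ol i}\ge-R^*_{i,\ol i}$ for $1\le i\le n$.
\end{enumerate}
Here, for a position $(i,j)$, we write $R^*_{i,j}=\min(R_{i,j-1},R_{i-1,j})$, omitting the second entry if $i=1$.

\begin{proposition}\label{count}
$|\Pi_\la|\le\dim L_\la$.
\end{proposition}
\begin{proof}
Given $T\in\Pi_\la$, define an array recursively by $R_{i,i}=\la_i$ and $R_{i,j}=R^*_{i,j}-T_{i,j}$ for $i<j$. The array determines $T$, so it is enough to verify (ii) and (iii).

Follow the minima back from a position $(i,j)$ until a diagonal entry $R_{p,p}$ is reached. This gives a path $d$ from $(p,p+1)$ to $(i,j)$ with
$$
R_{i,j}=\la_p-\sum_{(k,l)\in d}T_{k,l}.
$$
For $(i,j)=(q-1,q)$ with $q\le n$ we get $R_{q-1,q}=\la_p-S(T,d)\ge\la_q=R_{q,q}$. The other inequalities in (ii) say that $R_{i,j}\le R^*_{i,j}$, which is clear. For a short position we get
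$$
R_{i,\ol i}+R^*_{i,\ol i}=2R_{i,\ol i}+T_{i,\ol i}=2(\la_p-S(T,d))\ge0,
$$
which is (iii).
\end{proof}

It remains to show that the vectors in Theorem~\ref{main} span $L_\la$.

\section{Words in the short root vectors}\label{wordsec}

Let $V$ have a basis $e_0,e_1,\ldots,e_{2n}$ and the symmetric form with $(e_0,e_0)=-1$, $(e_a,e_{\ol a})=1$ for $1\le a\le 2n$, and all other products of basis vectors zero. Then $\mathfrak g=\mathfrak{so}(V)$ is spanned by the operators $u\wedge v\colon w\mapsto(v,w)u-(u,w)v$, and
\begin{equation}\label{bracket}
[X,u\wedge v]=Xu\wedge v+u\wedge Xv\qquad(X\in\mathfrak g).
\end{equation}
We take $\mathfrak h$ to be spanned by the $h_i=e_i\wedge e_{\ol i}$, $1\le i\le n$, so that $e_a$ has weight $\beta_a$ for $a\ge1$. For $1\le a,i,j\le 2n$ put
$$
g_a=e_{\ol a}\wedge e_0,\qquad z_{i,j}=[g_{\ol j},g_i]=e_j\wedge e_{\ol i}.
$$
These have weights $-\beta_a$ and $\beta_j-\beta_i$. In particular, $g_a\in\mathfrak n^+$ for $a>n$ and $z_{i,j}\in\mathfrak h\oplus\mathfrak n^+$ for $i\ge j$. Rescaling the root vectors does not affect Theorem~\ref{main}, so we may assume that
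$$
f_{i,\ol i}=g_i,\qquad f_{i,j}=z_{i,j}\ \text{ for long }(i,j).
$$

A {\it word} is a formal product of {\it letters} $g_1,\ldots,g_{2n}$. It is {\it sorted} if the indices weakly increase from left to right. Let $F_m\subset L_\la$ be spanned by the vectors $Wv_0$ with $W$ a word of length at most $m$, and let $F_{-1}=0$. The $F_m$ exhaust $L_\la$, because each $f_{i,j}$ is a letter or a commutator of two letters. Put
$$
\gr L_\la=\bigoplus_{m\ge0}F_m/F_{m-1}
$$
and let $w_0$ be the class of $v_0$ in degree $0$. On $\gr L_\la$ each $g_a$ induces an operator of degree $1$ and each $z_{i,j}$ an operator of degree $2$. We keep the same symbols for these operators. The identity $z_{i,j}=[g_{\ol j},g_i]$ still holds, and $\gr L_\la$ is spanned by the vectors $Ww_0$.

\begin{lemma}\label{central}
On $\gr L_\la$ the $z_{i,j}$ commute with all the $g_a$, and hence with each other. Moreover, $z_{i,j}$ acts by zero for $i\ge j$, and $g_aw_0=0$ for $a>n$.
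\end{lemma}
\begin{proof}
By~\eqref{bracket}, the element $[z_{i,j},g_a]=z_{i,j}e_{\ol a}\wedge e_0$ of $\mathfrak g$ is a linear combination of letters. It maps $F_m$ into $F_{m+1}$, so the operator of degree $3$ that it induces is zero. Elements of $\mathfrak h\oplus\mathfrak n^+$ map $v_0$ into $F_0$. Hence $g_aw_0=0$ for $a>n$, and for $i\ge j$ we have $z_{i,j}Ww_0=Wz_{i,j}w_0=0$ for every word $W$.
\end{proof}

Consequently, all arranged monomials with exponent $T$ induce the same operator on $\gr L_\la$, namely
$$
f^T=\prod_{(i,j)\text{ long}}z_{i,j}^{T_{i,j}}\cdot g_1^{T_{1,\ol 1}}\cdots g_n^{T_{n,\ol n}},
$$
of degree $\deg T=2\sum_{(i,j)\text{ long}}T_{i,j}+\sum_iT_{i,\ol i}$.

Next we expand an arbitrary word. A {\it pairing} $\pi$ of a word is a set of disjoint pairs of occurrences of letters in it, with two properties:
\begin{itemize}
\item each pair consists of a letter $g_{\ol j}$ and a letter $g_i$ somewhere to its right, where $(i,j)$ is a long position (so that $\ol j>i$);
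\item all unpaired letters are among $g_1,\ldots,g_n$.
\end{itemize}
Let $U(\pi)$ be the triangle whose entry at a long position $(i,j)$ is the number of pairs $(g_{\ol j},g_i)$, and whose entry at $(i,\ol i)$ is the number of unpaired letters $g_i$.

\begin{lemma}\label{wick}
For every word $W$ we have $Ww_0=\sum_\pi f^{U(\pi)}w_0$, where $\pi$ runs over the pairings of $W$.
\end{lemma}
\begin{proof}
Let $\sigma$ run over all sets of disjoint pairs $(g_b,g_a)$ in $W$ with $b>a$ and $g_b$ to the left of $g_a$. Let $W_\sigma$ be the sorted word made of the unpaired letters. We claim that on $\gr L_\la$
$$
W=\sum_\sigma\ \prod_{(g_b,g_a)\in\sigma}z_{a,\ol b}\cdot W_\sigma.
$$
By induction on the length, write $W=g_bW'$ and expand $W'$. In each term move $g_b$ to its place in the sorted word, using $g_bg_a=g_ag_b+z_{a,\ol b}$ and Lemma~\ref{central}. Each unpaired letter $g_a$ with $a<b$ contributes one extra term, in which it is paired with $g_b$. In the remaining term $g_b$ is unpaired. This proves the claim.

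Now apply both sides to $w_0$. By Lemma~\ref{central} a term vanishes if $a\ge\ol b$ for one of its pairs, or if the last letter of $W_\sigma$ has index greater than $n$. The other $\sigma$ are exactly the pairings.
\end{proof}

Order the long positions lexicographically, first by $i$ and then by $j$. Write $U\prec T$ if the triangles $U$ and $T$ differ at some long position and $U_{i,j}<T_{i,j}$ at the first such position. This relation is preserved by adding a triangle to both sides. It has no infinite descending chains, since the lexicographic order on $\mathbb Z_{\ge0}^{n^2-n}$ is a well-order. The following straightening law, a counterpart of~\cite[Theorem 3.1]{Ma}, is proved in the next two sections.

\begin{theorem}\label{straight}
If a triangle $T$ does not lie in $\Pi_\la$, then $f^Tw_0$ is a linear combination of vectors $f^Uw_0$ with $U\prec T$.
\end{theorem}

\begin{proposition}\label{implies}
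Theorem~\ref{main} follows from Theorem~\ref{straight}.
\end{proposition}
\begin{proof}
By Lemma~\ref{wick} the vectors $f^Tw_0$ span $\gr L_\la$. By Theorem~\ref{straight} and induction along $\prec$, those with $T\in\Pi_\la$ suffice. The vector $M_Tv_0$ lies in $F_{\deg T}$, and its class modulo $F_{\deg T-1}$ is $f^Tw_0$. Induction on $m$ now shows that the $M_Tv_0$ with $T\in\Pi_\la$ and $\deg T\le m$ span $F_m$. So the $M_Tv_0$ with $T\in\Pi_\la$ span $L_\la$, and by Proposition~\ref{count} they form a basis.
\end{proof}

\section{Two families of relations}\label{relsec}

There is one family for each kind of Dyck path. Both come from counting the eigenvalues of $h_p$.

\begin{proposition}\label{relations}
The following identities hold in $\gr L_\la$ for all complex numbers $x_a$, $y_a$.
\begin{enumerate}[label=(\alph*)]
\item If $1\le p<q\le n$ and $m>\la_p-\la_q$ is an integer, then
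$$
\Bigl(\sum_{p\le i<j\le q}x_iy_jz_{i,j}\Bigr)^mw_0=0.
$$
\item If $1\le p\le n$, $m>2\la_p$ is an integer and $Y$ is a word in $g_p,\ldots,g_{\ol p}$, then
$$
\Bigl(\sum_{p\le a\le\ol p}x_ag_a\Bigr)^mYw_0=0.
$$
\end{enumerate}
\end{proposition}
\begin{proof}
The identities are polynomial in the $x_a$ and $y_a$, so we may take these to be generic. In each case we choose a subalgebra $\mathfrak l\subset\mathfrak g$ and an element $X\in\mathfrak l$.

In case (a) let $V'=\spanned(e_p,\ldots,e_q)$ and let $\mathfrak l$ be spanned by the $z_{i,j}$ with $p\le i,j\le q$. Restriction to $V'$ identifies $\mathfrak l$ with $\mathfrak{gl}(V')$ and $z_{i,j}$ with the matrix unit $e_i\mapsto e_j$. The element $X=\sum_{p\le i,j\le q}x_iy_jz_{i,j}$ has rank one and nonzero trace on $V'$. So it is conjugate under $GL(V')$ to a multiple of $z_{p,p}=h_p$.

In case (b) let $V'=\spanned(e_0,e_p,e_{p+1},\ldots,e_{\ol p})$, $\mathfrak l=\mathfrak{so}(V')$ and $X=\sum_{p\le a\le\ol p}x_ag_a$. Then $X=u\wedge e_0$ with $(u,e_0)=0$ and $(u,u)\ne0$. By Witt's theorem an element of $O(V')$ maps the nondegenerate plane $\spanned(u,e_0)$ onto $\spanned(e_p,e_{\ol p})$. As $\dim V'$ is odd, this element or its negative lies in $SO(V')$. So $X$ is conjugate under $SO(V')$ to a multiple of $e_p\wedge e_{\ol p}=h_p$.

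In both cases the group is connected, so the conjugation is a product of automorphisms $\exp(\operatorname{ad}Z)$ with $Z\in\mathfrak l$. Therefore $X$ is similar to a multiple of $h_p$ on every finite-dimensional $\mathfrak l$-module.

Take the module $L'=\mathcal U(\mathfrak l)v_0$. It is irreducible, with highest weight $(\la_p,\ldots,\la_q)$ in case (a) and $(\la_p,\ldots,\la_n)$ in case (b). Its weights lie in the convex hull of the Weyl group orbit of the highest weight. Hence $h_p$ is diagonalizable on $L'$ with eigenvalues among
$$
\la_p,\la_p-1,\ldots,\la_q\ \text{ in case (a)},\qquad \la_p,\la_p-1,\ldots,-\la_p\ \text{ in case (b)}.
$$
Each list has at most $m$ members. It follows that on $L'$ the operator $X^m$ is a linear combination of $1,X,\ldots,X^{m-1}$.

In case (a) this gives $X^mv_0\in F_{2m-2}$, so $X^mw_0=0$. The terms of $X$ with $i\ge j$ may be dropped by Lemma~\ref{central}. In case (b) let $k$ be the length of $Y$. Then $Yv_0\in L'\cap F_k$, so $X^mYv_0\in F_{k+m-1}$, which means that $X^mYw_0=0$.
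\end{proof}

\section{Straightening}\label{strsec}

For a triangle $U$ let $r_i(U)$ and $c_j(U)$ be the sums of its entries at the {\it long} positions of row $i$ and of column $j$, respectively. Leading terms are identified by the next lemma, a version of the north-west corner rule for tables with given margins.

\begin{lemma}\label{corner}
Let $D$ be a triangle that vanishes outside a path $d$ ending at $(s,\ol s)$. Let $U$ be a triangle with
\begin{equation}\label{margins}
r_i(U)\le r_i(D)\ \text{ for all }i<s,\qquad c_j(U)\le c_j(D)\ \text{ for all }j<\ol s.
\end{equation}
Then either $U\prec D$, or $U$ and $D$ agree at all long positions.
\end{lemma}
\begin{proof}
Let $(i,j)$ be the first long position at which $U$ and $D$ differ, if there is one. Suppose that $d$ contains a position $(i',j')$ with $i'\le i$ and $j'>j$. Both coordinates weakly increase along $d$, so $j<\ol s$ and $d$ contains no $(k,j)$ with $k>i$. Thus
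$$
\sum_{k\le i}U_{k,j}\le c_j(U)\le c_j(D)=\sum_{k\le i}D_{k,j}.
$$
Suppose now that $d$ contains no such position. Then it contains no $(i,k)$ with $k>j$. Also $i<s$, since otherwise $\ol s\ge\ol i>j$ and $(s,\ol s)$ would be such a position. Thus
$$
\sum_{i<k\le j}U_{i,k}\le r_i(U)\le r_i(D)=\sum_{i<k\le j}D_{i,k}.
$$
In either display the two outer sums agree term by term except at $(i,j)$. Hence $U_{i,j}<D_{i,j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{straight}]
Choose a Dyck path $d$ with $S(T,d)>M(\la,d)$ and let $(p,p+1)$ be its first position. Let $D$ agree with $T$ on $d$ and vanish elsewhere. Note that $f^Cf^U=f^{C+U}$ whenever one of the triangles $C$, $U$ vanishes at all short positions, by Lemma~\ref{central}.

{\it Paths of the first kind.} Let $d$ end at $(q-1,q)$. In Proposition~\ref{relations}(a) take $m=S(T,d)$ and extract the coefficient of $\prod_{(i,j)\in d}(x_iy_j)^{D_{i,j}}$. We obtain
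$$
\sum_U\frac{m!}{\prod_{i,j}U_{i,j}!}\,f^Uw_0=0,
$$
where $U$ runs over the triangles supported on $\{(i,j):p\le i<j\le q\}$ with the same row and column sums as $D$. One of them is $D$. The others satisfy $U\prec D$ by Lemma~\ref{corner}, applied to any prolongation of $d$ to a short position. It remains to apply $f^{T-D}$.

{\it Paths of the second kind.} Let $d$ end at $(s,\ol s)$. Let $C$ agree with $T$ at the long positions outside $d$ and vanish elsewhere. It is enough to straighten $f^{T-C}w_0$ and then apply $f^C$. So we assume that $T$ and $D$ agree at all long positions. Consider the words
$$
W_-=\prod_{i<s}g_i^{T_{i,\ol i}},\qquad
W_0=\prod_{(i,j)\in d\text{ long}}(g_{\ol j}\,g_i)^{T_{i,j}}\cdot g_s^{T_{s,\ol s}},\qquad
W_+=\prod_{s<i\le n}g_i^{T_{i,\ol i}},
$$
where $W_-$ and $W_+$ are sorted and the product in $W_0$ is taken along $d$. Every $(i,j)\in d$ satisfies
\begin{equation}\label{range}
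p\le i\le s\le\ol j<\ol p,
\end{equation}
and $W_0$ has length $m=2S(T,d)>2\la_p$. In Proposition~\ref{relations}(b) take $Y=W_+$, and extract the coefficient of the monomial obtained from $W_0$ by substituting $x_a$ for $g_a$. This gives $\sum_WWW_+w_0=0$, where $W$ runs over the distinct rearrangements of $W_0$. Applying $W_-$ and then Lemma~\ref{wick}, we get
\begin{equation}\label{key}
\sum_W\ \sum_{\pi\text{ a pairing of }W_-WW_+}f^{U(\pi)}w_0=0.
\end{equation}
The triangle $T$ occurs among the $U(\pi)$: take $W=W_0$ and pair the two letters of each factor $g_{\ol j}\,g_i$.

We claim that every $U=U(\pi)$ in~\eqref{key} satisfies~\eqref{margins}. In any pair the left letter has the greater index. Since $W_-$ is sorted and stands first, the right letter of a pair never lies in $W_-$. Likewise, the left letter never lies in $W_+$.
\begin{itemize}
\item Let $i<s$. There are $r_i(U)$ pairs with right letter $g_i$. As $W_+$ contains no $g_i$, these right letters all lie in $W$. By~\eqref{range}, $W$ contains exactly $r_i(D)$ letters $g_i$.
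\item Let $j<\ol s$. There are $c_j(U)$ pairs with left letter $g_{\ol j}$. As $W_-$ contains no $g_{\ol j}$, these left letters all lie in $W$. By~\eqref{range}, $W$ contains exactly $c_j(D)$ letters $g_{\ol j}$.
\end{itemize}
This proves the claim.

By Lemma~\ref{corner}, either $U\prec T$ or $U$ agrees with $T$ at all long positions. In the latter case $U=T$: all the words $W_-WW_+$ consist of the same letters, so the paired letters determine the unpaired ones. Thus the left-hand side of~\eqref{key} is a positive integer multiple of $f^Tw_0$ plus a sum of vectors $f^Uw_0$ with $U\prec T$.
\end{proof}

By Proposition~\ref{implies}, the proof of Theorem~\ref{main} is complete.

\begin{remark}
As an example, let $n\ge3$ and $\la_1=1$, and let $T_{1,\ol3}=T_{2,\ol2}=1$ be the only nonzero entries of $T$. For a path through these two positions we have $W_0=g_3g_1g_2$, and~\eqref{key} reads
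$$
\bigl(3f_{1,\ol3}\,g_2+3f_{1,\ol2}\,g_3+3f_{2,\ol3}\,g_1+6g_1g_2g_3\bigr)w_0=0.
$$
Up to the normalization of the root vectors, this is the relation found by computing with wedge products in Case 9 of the proof of~\cite[Proposition 4.1]{Ma}.
\end{remark}

\section{The weighted PBW degeneration}

The argument also gives the graded form of the theorem. In~\cite[Section 6]{Ma} the module $L_\la$ is filtered by subspaces $(L_\la)_{m/2}$, $m\in\mathbb Z_{\ge0}$. The subspace $(L_\la)_{m/2}$ is spanned by the vectors $K_Tv_0$ for all triangles $T$ with $\deg T\le m$, where $K_T$ is a particular arranged monomial with exponent $T$. Clearly it is contained in $F_m$, and the proof of Proposition~\ref{implies} gives the reverse inclusion. So $\gr L_\la$ is Makhlin's degeneration with its degrees doubled, and we recover~\cite[Theorem 6.1]{Ma}.

\begin{cor}
The vectors $f^Tw_0$, $T\in\Pi_\la$, form a basis of $\gr L_\la$.
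\end{cor}
\begin{proof}
They span by the proof of Proposition~\ref{implies}, and by Proposition~\ref{count} there are at most $\dim\gr L_\la$ of them.
\end{proof}

\end{document}
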